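\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Bichromatic Spanners beyond the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K(R,B)$ be the complete bipartite graph on $n$ red and blue points in $\R^d$, with Euclidean edge weights. The smallest stretch at which it always has a subquadratic spanner is 3, and at this stretch every weighted graph has a spanner with $O(n^{3/2})$ edges. Fung and T\'oth (2026) constructed $(3+\eps)$-spanners of $K(R,B)$ with $O(n/\eps^{(d-1)/2})$ edges. They asked for the correct dependence on $\eps$ and for bounds on the lightness.

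We show that the problem changes character between dimensions three and four. In $\R^3$, for every $\delta>0$, there is a spanner of stretch exactly 3 with $O(n^{1+\delta})$ edges, and a $(3+\eps)$-spanner with $O(\eps^{-\delta}n)$ edges and lightness $O(\eps^{-\delta})$. In $\R^4$, the worst-case size of a 3-spanner is $n^{4/3+o(1)}$, and a polynomial dependence on $1/\eps$ is necessary. As $d$ grows, the exponent tends to $3/2$, its value for general graphs. The last construction also shows that the known upper bound for 3-hop spanners of semialgebraic graphs has the optimal exponent in every dimension.
\end{abstract}

\section{Introduction}

\paragraph{Bichromatic Euclidean Spanners.}
Let $S=R\cup B$ be a set of $n$ red and blue points in $\R^d$. The graph $K(R,B)$ joins every $r\in R$ to every $b\in B$ by an edge of weight $|rb|$. A \emph{bichromatic $t$-spanner} is a subgraph in which every such pair is connected by a path of length at most $t\,|rb|$. Its \emph{lightness} is its weight divided by the weight of a minimum spanning tree of $K(R,B)$.

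Bose et al.~\cite{Bose} observed that for $t<3$, two small and distant clusters force every edge into the spanner. They constructed $(3+\eps)$-spanners with $O_\eps(n\log n)$ edges. Fung and T\'oth~\cite{FT} reduced the size to $O(n/\eps^{(d-1)/2})$ and proved a lower bound of $\Omega(n\log\log \eps^{-1})$ in the plane. They left open both the dependence on $\eps$ and the lightness. At stretch exactly 3 neither construction applies, and the baseline is the $O(n^{3/2})$ bound for arbitrary weighted graphs~\cite{ADD}. This paper studies how much geometry helps at and near this critical stretch.

\subsection{Our Results}

In three dimensions, stretch 3 costs almost nothing. Throughout the paper, hidden constants may depend on $\delta$ and on the dimension.

\begin{theorem}\label{thm:main}
For every $\delta>0$, every 2-colored set of $n$ points in $\R^3$ has a bichromatic 3-spanner with $O(n^{1+\delta})$ edges.
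\end{theorem}

A linear bound is impossible, by the lower bound of~\cite{FT} with $\eps=\Theta(n^{-2})$. The next theorem removes every fixed power of $1/\eps$ from the bound $O(n/\eps)$ of~\cite{FT}, and answers the question on lightness for all $t>3$.

\begin{theorem}\label{thm:light}
For all $\delta>0$ and $\eps\in(0,1)$, every 2-colored set of $n$ points in $\R^3$ has a bichromatic $(3+\eps)$-spanner with $O(\eps^{-\delta}n)$ edges and lightness $O(\eps^{-\delta})$.
\end{theorem}

\paragraph{Four Dimensions.}
Both theorems fail in $\R^4$, where we determine the exponent exactly.

\begin{theorem}\label{thm:four}
Every 2-colored set of $n$ points in $\R^4$ has a bichromatic 3-spanner with $O(n^{4/3+\delta})$ edges for every $\delta>0$, and some sets require $\Omega(n^{4/3})$ edges. For small $\eps>0$ and $n\geq\eps^{-1/4}$, some sets require $\Omega(\eps^{-1/12}n)$ edges at stretch $3+\eps$.
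\end{theorem}

\paragraph{Higher Dimensions.}
In large constant dimension, bichromatic point sets are almost as hard as arbitrary graphs. Put
\[
e(D)=\frac{3D-2}{2D-1}=\frac32-\frac1{4D-2}.
\]

\begin{theorem}\label{thm:high}
Let $D\geq2$ be fixed, and let $n$ be sufficiently large.
\begin{enumerate}
\item[(a)] There is a set of $n$ points and hyperplanes in $\R^D$ whose incidence graph has $\Omega(n^{e(D)})$ edges and no 4-cycle.
\item[(b)] There is a 2-colored set of $n$ points in $\R^{D(D+3)/2}$ for which every bichromatic 3-spanner has $\Omega(n^{e(D)})$ edges.
\end{enumerate}
\end{theorem}

Thus the exponent in $\R^d$ is at least $3/2-O(1/\sqrt d)$. Part~(a) also settles a problem on hop spanners. Bhore et al.~\cite{Bhore} proved that the incidence graph of $n$ points and semialgebraic sets of constant complexity in $\R^D$ has a 3-hop spanner with $O(n^{e(D)+\delta})$ edges, while their lower bound was $\Omega(n^{4/3})$. A bipartite graph without 4-cycles is its own only 3-hop spanner, so their exponent is optimal for every $D$.

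\subsection{Related Previous Work}

Apart from~\cite{Bose,FT}, the closest work concerns hop spanners for geometric intersection graphs. Chan and Huang~\cite{ChanHuang} and Bhore et al.~\cite{Bhore} construct them from shallow cuttings and nets. Our recursion follows theirs, and we handle edge weights by a clustering step in the style of Baswana and Sen~\cite{BS}. This combination gives the upper bound in Theorem~\ref{thm:four}, but in $\R^3$ it also stops at $n^{4/3}$. Chan and Har-Peled~\cite{CHP} met the same barrier for $K_{k,k}$-free incidence graphs of points and balls in $\R^3$, and asked about a near-linear bound even for unit balls.

Erickson~\cite{Erickson} encoded point-line incidences by halfspaces in $\R^5$ by squaring the incidence equation. This idea underlies the $\Omega(n^{4/3})$ bounds for unit balls in $\R^5$~\cite{Bhore,CHP}, and we use it as well. Dense point-hyperplane configurations that avoid a fixed complete bipartite graph were constructed, among others, by Brass and Knauer~\cite{BK} and Sheffer~\cite{Sheffer}. Sheffer's configurations are nearly optimal among $K_{2,t}$-free ones, for large $t$ and certain unbalanced sizes. For spanners we need balanced sizes and no $K_{2,2}$.

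\subsection{Technical Highlights and Comparison to Previous Techniques}

For finite multisets $P,H\subset\R^5$, let $G(P,H)$ be the bipartite graph in which $p\in P$ and $h\in H$ are adjacent if $\ip ph<0$. Containment between points and open balls in $\R^3$ has this form. We replace shallow cuttings by the following decomposition.

\begin{theorem}\label{thm:dec}
For every $\delta>0$ there is a constant $C$ such that, for all sets $P,H\subset\R^5$ with $n=|P|+|H|\geq C$, one of the following holds.
\begin{enumerate}
\item[(i)] $G(P,H)$ contains a complete bipartite graph with at least $n/C$ vertices on each side.
\item[(ii)] The edges of $G(P,H)$ are covered by at most $C$ induced subgraphs whose vertex counts $n_i$ satisfy $\sum_i n_i^{1+\delta}\leq n^{1+\delta}/2$.
\end{enumerate}
\end{theorem}

A union of balls in $\R^3$ can have quadratic complexity, so the proof does not decompose space. Call a subgraph $F\subseteq G(P,H)$ \emph{locally induced} if the ends of every path with 3 or 5 edges in $F$ are nonadjacent in $G(P,H)$. A random walk argument (Section~\ref{sec:dec}) reduces Theorem~\ref{thm:dec} to the following statement.

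\begin{proposition}\label{prop:core}
For every $c>0$ and all sufficiently large $n$, a locally induced subgraph on $n$ vertices has at most $n^{1+c}$ edges.
\end{proposition}

The proof (Section~\ref{sec:core}) draws $P$ and $H$ in two planes. Comparing a vector with a chord at the same abscissa cancels two of its coordinates. Doing this on both sides leaves just one of the five terms of the inner product, and so ties the two drawings together. In a dense graph, the neighborhoods through a common point either share a direction or have separated slopes, and we refute both alternatives. A sixth coordinate would leave two terms, and then the proposition is false (Section~\ref{sec:lower}).

\paragraph{Lower Bounds.}
In $\R^4$, the curvature of the unit sphere supplies one term of the squared incidence equation, which saves a dimension. For Theorem~\ref{thm:high}, we lift the affine plane over a prime field to the integers. Writing one factor of each product in several digits keeps the integers small.

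\section{Bichromatic 3-Spanners in Three Dimensions}\label{sec:3D}

We prove a slightly stronger form of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:dec}. A set of directed red-blue edges \emph{serves} the pair $(r,b)\in R\times B$ if it contains edges $r\to b'$, $r'\to b'$ and $b\to r'$, each of length at most $|rb|$. Here $r'=r$ and $b'=b$ are allowed. A \emph{3-hop system} serves all pairs, so its underlying graph is a 3-spanner.

\subsection{Spanner Construction}

The \emph{clustering step} for a nonempty set $B_0\subseteq B$ is as follows. For each $r\in R$, let $c(r)$ be a nearest point of $B_0$, and add $r\to c(r)$. For each $b\in B$ and $c\in B_0$, consider the red points $r'$ with $c(r')=c$ and $|r'c|\leq|r'b|$. If there are any, add $b\to r'$ for the one nearest to $b$. This step adds at most $|R|+|B||B_0|$ edges. The \emph{ball of $r$} is the open ball with center $r$ and radius $|rc(r)|$.

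Let $C$ be given by Theorem~\ref{thm:dec}. If $n<C$ or a color is missing, take all red-blue edges in both directions. Otherwise, choose a nonempty set $B_0\subseteq B$ of size $O(1)$ that meets every open ball containing at least $n/C$ blue points~\cite{HW}, and perform the clustering step. Put
\[
p_b=(1,\,b,\,|b|^2),\qquad h_r=(|r|^2-|rc(r)|^2,\,-2r,\,1).
\]
Then $\ip{p_b}{h_r}<0$ exactly when $b$ lies in the ball of $r$. These balls avoid $B_0$, so alternative~(i) of Theorem~\ref{thm:dec} is impossible. Recurse on the vertex set of each subgraph in~(ii).

\subsection{Stretch and Sparsity Analysis}

\begin{lemma}\label{lem:system}
The construction gives a 3-hop system with $O(n^{1+\delta})$ edges.
\end{lemma}
\begin{proof}
If $b$ lies in the ball of $r$, then the pair occurs in a smaller subproblem and is served by induction. Otherwise $|rc(r)|\leq|rb|$, so $r$ was a candidate for $b$ and $c=c(r)$. The chosen point $r'$ satisfies $|r'c|\leq|r'b|\leq|rb|$. Hence $r\to c$, $r'\to c$ and $b\to r'$ serve the pair.

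Each call adds at most $An$ edges itself, for a constant $A$. By induction, the total is at most $An+\sum_i2An_i^{1+\delta}\leq2An^{1+\delta}$.
\end{proof}

This proves Theorem~\ref{thm:main}. The same bound holds for any number of colors: number the colors in binary, and take the union of $O(\log n)$ bichromatic spanners, one for each bit.

\subsection{Generalization to Higher Dimensions}

\begin{proposition}\label{prop:upper}
For $d\geq4$, every 2-colored set of $n$ points in $\R^d$ has a 3-hop system with $O(n^{e(\kappa)+\delta})$ edges, where $\kappa=\lceil d/2\rceil$.
\end{proposition}
\begin{proof}
Lift balls to halfspaces in $\R^{d+1}$. We use the shallow partition theorem~\cite{MatShallow}: for $k<m$, any $m$ points in $\R^{d+1}$ can be partitioned into classes of size in $[k,2k)$, each enclosed in a simplex, so that the boundary of an open halfspace with at most $k$ points crosses $O((m/k)^{1-1/\kappa})$ simplices.

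Let $\beta=n^{(\kappa-1)/(2\kappa-1)}$, and let $a$ be a large constant. In a subproblem $(R',B')$ with $|B'|\leq\beta$, the clustering step with $B_0=B'$ serves all pairs. Otherwise, put $k=\lceil|B'|/a\rceil$, and cluster with a set of constant size so that every ball contains fewer than $k$ points of $B'$. Partition $B'$ as above. No ball contains an entire class, so each ball meets $O(a^{1-1/\kappa})$ classes. Recurse on each class, together with the red points whose balls meet it.

Each level shrinks the blue sets by a factor $\Omega(a)$ and multiplies the total number of red points by $O(a^{1-1/\kappa})$. For large $a$, the red points therefore account for $O(n(n/\beta)^{1-1/\kappa+\delta})=O(n^{1+\delta}\beta)$ edges. The blue sets are disjoint on each level, and so are the blue sets of the leaves. They account for $O(n\log n+n\beta)$ edges.
\end{proof}

\section{Light $(3+\eps)$-Spanners}

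In this section we prove Theorem~\ref{thm:light}. Let $\rho(p)$ be the distance from $p$ to the nearest point of the opposite color, and let $W$ be the weight of a minimum spanning tree of $K(R,B)$. Then $\sum_p\rho(p)\leq2W$, and every subset of $S$ has a Euclidean spanning tree of weight at most $2W$.

\subsection{Spanner Construction and Sparsity Analysis}

The spanner is the union of three graphs.

\paragraph{The Graph $H_1$.}
Scan the points by increasing $\rho$, and put $p$ into a set $A$ unless $A$ already has a point within distance $\rho(p)$. Every $p$ then has a point $a(p)\in A$ with $|p\,a(p)|\leq\rho(p)$ and $\rho(a(p))\leq\rho(p)$. For distinct points, let $d'(p,q)=|pq|+\rho(p)+\rho(q)$. On $A$, this metric is within a factor of 3 of the Euclidean metric, so it has bounded doubling dimension. Such a metric has a 2-spanner with linearly many edges and constant lightness~\cite{FS,Gottlieb}.

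Any two points $p,q$ are joined in $K(R,B)$ by a path with at most two edges and length at most $d'(p,q)$. Indeed, if their colors agree, we go through the point of the opposite color nearest to $\{p,q\}$. Let $H_1$ consist of such paths for the edges of the 2-spanner and for the pairs $p,a(p)$. It has $O(n)$ edges and weight $O(W)$, and for all $p,q\in S$,
\begin{equation}\label{eq:H1}
d_{H_1}(p,q)\leq 2|pq|+7(\rho(p)+\rho(q)).
\end{equation}

\paragraph{The Graph $H_2$.}
Join each $p$ to a maximal $(\rho(p)/20)$-separated subset of the points of the opposite color within distance $20\rho(p)$. This adds $O(1)$ edges per point, of total weight $O(W)$.

\paragraph{The Graph $H_3$.}
For each $j\in\mathbb Z$ and each cube of side $2^{j+2}$ with corners in $2^{j+1}\mathbb Z^3$, form an \emph{instance} from the points in the cube with $2^j/20<\rho(p)\leq2^{j+1}$. Every point belongs to $O(1)$ instances.

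For an instance with $n'$ points, divide the cube into $M=O(\eps^{-3})$ cells of diameter at most $\eps2^j/8$. Partition the points into at most $\min\{n',3M\}$ monochromatic groups, each of size at most $\lceil n'/M\rceil$ and contained in one cell. Apply Lemma~\ref{lem:system}, with $\delta/3$ in place of $\delta$, to one representative of each group. For every resulting edge $x\to y$, join all members of the group of $x$ to $y$. This gives $O(\eps^{-\delta}n')$ edges of length $O(2^j)$. Hence $H_3$ has $O(\eps^{-\delta}n)$ edges and weight $O(\eps^{-\delta}W)$.

\subsection{Stretch Analysis}

Let $(r,b)\in R\times B$ and $\ell=|rb|$. By symmetry, assume $\rho(b)\leq\rho(r)\leq\ell$.

\begin{itemize}
\item[] \emph{Case 1:} $\rho(r)\leq\ell/20$. Then \eqref{eq:H1} gives a path of length at most $2.7\ell$.
\item[] \emph{Case 2:} $\rho(b)\leq\ell/20<\rho(r)$. In $H_2$, the point $r$ has a neighbor $b'$ with $|bb'|\leq\ell/20$, so $\rho(b')\leq\ell/10$. The edge $rb'$ and \eqref{eq:H1} give a path of length at most $2.2\ell$.
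\item[] \emph{Case 3:} $\rho(b)>\ell/20$. The two points share an instance with $2^j\leq\ell<2^{j+1}$. Their representatives are at distance at most $(1+\eps/4)\ell$. Take the three edges that serve the representatives, and move the two ends of this walk to $r$ and $b$. The result is a walk in $H_3$ of length at most $(3+\eps)\ell$.
\end{itemize}

This proves Theorem~\ref{thm:light}. With Proposition~\ref{prop:upper} in place of Lemma~\ref{lem:system}, the same proof gives lightness $O(\eps^{-d/2})$ in $\R^d$.

\section{Decomposition of Sparse Halfspace Graphs}\label{sec:dec}

Here we deduce Theorem~\ref{thm:dec} from Proposition~\ref{prop:core}. We use the familiar fact that random walks spread quickly when small sets expand (cf.~\cite{LS}), and prove the form that we need.

\begin{lemma}\label{lem:cover}
Let $0<\eta<0.01$, and let $m$ be sufficiently large. If $G=G(P,H)$ has at most $m$ vertices and at most $m^{11/6}$ edges, then its edges are covered by induced subgraphs with at most $m^{0.99}$ vertices each and at most $m^{1+\eta}$ vertices in total.
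\end{lemma}
\begin{proof}
Put $\zeta=m^{-\eta/4}$, and call a nonempty vertex set \emph{small} if it has at most $m^{0.99}$ vertices. We claim that in every subgraph $F\subseteq G$ with $dm>0$ edges, some small set $U$ spans at least $\zeta^3d|U|$ edges. Removing these edges multiplies the number of edges by at most $1-\zeta^3|U|/m$. Repeating this covers $G$ with total size $O(\zeta^{-3}m\log m)$, which proves the lemma.

Suppose that the claim has counterexamples with $m\to\infty$. Considering a single edge shows that $d>\zeta^{-3}/2$.

\emph{Bounding the degrees.}
Let $W$ be the set of vertices with $G$-degree above $m^{0.95}$ or $F$-degree above $dm^{0.02}$. Then $|W|=O(m^{0.98})$. Cut the vertex set into $O(m^{0.01})$ parts whose unions with $W$ are small. These unions have total size $O(m)$, so only $O(\zeta^3dm)$ edges of $F$ meet $W$. Delete $W$, and then repeatedly delete vertices of degree below $d/2$. A nonempty graph $F'$ remains, with degrees in $[d/2,dm^{0.02}]$. Let $\vol(U)$ be the sum of the $F'$-degrees in $U$. If $\vol(U)\leq dm^{0.99}/2$, then $U$ spans at most $2\zeta^3\vol(U)$ edges of $F'$.

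\emph{Long walks leave the neighborhood of their start.}
Let $x=X_0,X_1,\ldots$ be the simple random walk in $F'$. Put
\[
f_k(y)=\frac{\Pr[X_k=y]}{\deg y},\qquad a_k=\max\Big\{\zeta^k,\frac1{dm^{0.98}}\Big\},\qquad B_k=\{y:f_k(y)>a_k\}.
\]
In step $k+1$, each edge leaving $y$ carries probability $f_k(y)$. Since $\vol(B_{k+1})\leq1/a_{k+1}$, the vertices with $f_k\leq\zeta a_{k+1}$ send at most $\zeta$ into $B_{k+1}$. Let $A$ be the set of vertices with $\zeta a_{k+1}<f_k\leq a_k$. Then
\[
\vol(A\cup B_{k+1})\leq \frac{2}{\zeta a_{k+1}}\leq \frac{dm^{0.99}}2,
\]
so this union spans at most $4\zeta^2/a_{k+1}$ edges. As $a_k\leq a_{k+1}/\zeta$, the set $A$ sends at most $8\zeta$ into $B_{k+1}$. Since $B_0=\emptyset$, induction gives $\Pr[X_k\in B_k]\leq9k\zeta$. The $G$-neighbors of $x$ have volume at most $dm^{0.97}$. For $k\geq k_0=\lceil8/\eta\rceil$, it follows that
\[
\Pr[X_0X_k\in E(G)]\leq9k\zeta+m^{-0.01}.
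\]

\emph{A dense locally induced graph.}
Let $\pi_k$ be the probability that $X_0X_k\in E(G)$ when $X_0$ has the stationary distribution. Pass to a subsequence on which $\log_m\pi_k$ converges, possibly to $-\infty$, for each $1\leq k\leq5k_0$. Let $k$ be the largest index with limit 0. It exists because $\pi_1=1$, and $k<k_0$. Thus $\pi_k=m^{-o(1)}$, while $\pi_{3k},\pi_{5k}\leq m^{-c}$ for a constant $0<c<\eta$.

Replace each vertex $x$ of $F'$ by $\deg x$ copies of its vector, obtaining $M\leq m^2$ vertices. Put $\Delta=m^{c/6}\leq d/2$. Whenever $xy\in E(G)$, join each copy of $x$ to each copy of $y$ independently with probability $\Delta\Pr[X_k=y\mid X_0=x]/\deg y$. This expression is at most 1, and it is symmetric in $x$ and $y$ by reversibility.

The expected number of edges is $M\Delta\pi_k/2$. For $\ell\in\{3,5\}$, the expected number of $\ell$-edge paths whose ends are adjacent in $G$ is at most $M\Delta^\ell\pi_{\ell k}\leq M$. Delete one edge from every such path. For some outcome, the result is a locally induced graph with more than $M^{1+c/13}$ edges. This contradicts Proposition~\ref{prop:core}.
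\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
Assume $\delta<1$, let $a$ be a large constant, and put $k=\lceil n/a\rceil$. If $P$ or $H$ has at most $k$ elements, cutting the other set into at most $a$ parts of size at most $k$ gives~(ii).

Otherwise, apply the partition theorem~\cite{MatPart} in $\R^5$ to $P$ and to $H$. It gives classes of size in $[k,2k)$, each in a relatively open simplex, such that every hyperplane crosses $O(a^{4/5})$ simplices. (To cross means to meet without containing.) Inside each simplex, choose a polytope with $O(1)$ vertices that still contains the class. Let $P^*$ and $H^*$ be the multisets of these vertices, and let $m=\Theta(a)$ bound their total size.

Consider a class of $P$ and a class of $H$. For all but $O(a^{9/5})$ such pairs, no hyperplane $x^\perp$, with $x$ a vertex of one polytope, crosses the simplex of the other class. For these pairs, the matrix of inner products between the vertices has constant sign along each row and each column, and hence throughout. If this sign is ever negative, then~(i) holds.

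Otherwise, $G(P^*,H^*)$ has $O(a^{9/5})\leq m^{11/6}$ edges. Apply Lemma~\ref{lem:cover} with $\eta=\delta/200$, and replace each set of the cover by the union of the classes that have a vertex in it. By bilinearity, these unions cover all edges of $G(P,H)$. Moreover,
\[
\sum_in_i^{1+\delta}\leq(2k)^{1+\delta}m^{1+\eta+0.99\delta}=O(a^{-\delta/200})\,n^{1+\delta}.
\]
This gives~(ii) when $a$, and then $C$, are sufficiently large.
\end{proof}

\section{Sparsity of Locally Induced Subgraphs}\label{sec:core}

Suppose that Proposition~\ref{prop:core} fails along a sequence of graphs $F$. All asymptotic statements refer to this sequence, and we pass to subsequences freely. We reach a contradiction in Lemmas~\ref{lem:separated} and~\ref{lem:notseparated}.

\subsection{Coordinates and Crossings}

Delete isolated vertices. After a generic change of basis on $P$, and the dual change on $H$, all first coordinates in $P$ and all last coordinates in $H$ are nonzero. Keep a quarter of the edges on which their two signs are constant. After sign changes of coordinates and positive scalings of vectors, we have
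\[
p=(1,s_p,u_p,*,*),\qquad h=(*,*,v_h,t_h,1).
\]
Adding a tiny positive number to the first coordinate of each $h$ makes all inner products nonzero without changing $G(P,H)$. We can then perturb the free coordinates to be algebraically independent. Finally, pass to a subgraph of $F$ with $N$ edges and minimum degree $N^{\Omega(1)}$, where $N\to\infty$. A quantity of size $N^{\Omega(1)}$ will be called \emph{large}. Note that $F$ has girth at least 8.

We call the vertices in $P$ \emph{rows}, and those in $H$ \emph{columns}. Draw a row $p$ as the point $(s_p,u_p)$, and a column $h$ as the point $(t_h,v_h)$ in a second plane. Let $\sigma(p,q)$ and $\tau(h,g)$ denote slopes in these drawings. We use the following symmetries. Reversing the coordinates exchanges rows and columns. Negating one coordinate in all vectors reflects either drawing horizontally, or both drawings vertically.

A \emph{chord} of a vertex is a segment in $\R^5$ between two of its neighbors in $F$.

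\begin{lemma}\label{lem:cross}
Let $(q,h,p,h')$ be a path in $F$, where $q$ is a row. Take a chord of $h'$ and a chord of $q$, such that $p$ is not an end of the first or $h$ is not an end of the second. Then all points of the first chord have positive inner product with all points of the second. If $X$ and $Y$ lie on these chords, with $s_X=s_q$ and $t_Y=t_{h'}$, then
\begin{equation}\label{eq:cross}
UV>\ip XY+\ip q{h'},\qquad\text{where } U=u_X-u_q,\quad V=v_Y-v_{h'},
\end{equation}
and both terms on the right are positive.
\end{lemma}
\begin{proof}
Each end of the first chord is joined to each end of the second by a path with 3 or 5 edges. This gives the first claim, and likewise $\ip q{h'}>0$. The first two coordinates of $X-q$ and the last two coordinates of $Y-h'$ vanish. Thus
\[
UV=\ip{X-q}{Y-h'}=\ip XY+\ip q{h'}-\ip X{h'}-\ip qY,
\]
where $\ip X{h'}<0$ and $\ip qY<0$.
\end{proof}

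We also need an elementary planar fact. Consider four points, ordered from left to right, with pairwise slopes $m_{ij}$. They are \emph{right-convergent} if $|m_{14}-m_{13}|\leq|m_{13}-m_{12}|$, and \emph{left-convergent} if $|m_{14}-m_{24}|\leq|m_{24}-m_{34}|$.

\begin{lemma}\label{lem:ramsey}
For every $K$, every planar set in general position with sufficiently many points contains a convex or concave chain of $K$ points whose quadruples are all right-convergent or all left-convergent.
\end{lemma}
\begin{proof}
By Ramsey's theorem, it suffices to find a convergent quadruple in a convex chain of nine points. The smallest horizontal gap has at least four further points on one side. So some quadruple has a middle gap at least three times one of its outer gaps. Map it affinely to $(0,0),(x,-y),(x',-y'),(1,0)$, where $0<x<x'<1$ and $y,y'>0$. Then $x'(1-x)\geq4x(1-x')$. If the quadruple is convergent in neither direction, then $2y'/x'>y/x$ and $2y/(1-x)>y'/(1-x')$. Multiplying these gives a contradiction.
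\end{proof}

\subsection{Refinements}

A \emph{refinement} is a graph with large minimum degree that is obtained from $F$ by deleting edges and vertices, and by splitting vertices into copies that divide their edges among them. We write $\Nb(x)$ for the neighborhood of $x$ in the current refinement. Copies inherit all data attached to a vertex. Short paths in a refinement correspond to paths in $F$, so Lemma~\ref{lem:cross} applies to them; chords always refer to $F$. We often keep a deleted neighbor as a witness, and use what was known about it before the deletion.

The following operations can be used with rows and columns exchanged.

\begin{lemma}[Splitting]\label{lem:split}
Suppose that all columns have degree at least $d$, and that $D$ is large. Suppose that any set of at least half of the edges at a row contains a $D$-element set of one of $O(1)$ prescribed kinds. Then there is a refinement in which the edges at each row lie in one such set, the kind is the same for all rows, rows have degree $\Theta(D)$, and columns have degree $\Omega(d)$.
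\end{lemma}
\begin{proof}
Let there be $E$ edges and $\kappa$ kinds. At each row, greedily extract such sets until half of the edges are used, and give each set its own copy of the row. One kind has at least $E/(2\kappa)$ edges; keep only these. Repeatedly delete rows of degree below $D/(8\kappa)$ and columns of degree below $d/(8\kappa)$. There are at most $E/D$ rows and $E/d$ columns, so at most $E/(4\kappa)$ edges are lost.
\end{proof}

In particular, we may delete an $o(1)$ fraction of the edges at each row. By the Erd\H{o}s--Szekeres theorem, we may also make a real function on the edges monotone in $t_h$ at each row, in the same direction for all rows.

\begin{lemma}[Separators]\label{lem:sep}
Let $\gamma>0$, and let $\varphi$ be a real function on the columns that is injective on each $\Nb(p)$. After one splitting of the rows, each row $p$ has a set $\Gamma(p)$ of real numbers, called separators, such that some separator lies strictly between any two values of $\varphi$ on $\Nb(p)$, and each set $\Lambda(h)=\bigcup_{p\in\Nb(h)}\Gamma(p)$ has at most $N^\gamma$ elements.
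\end{lemma}
\begin{proof}
Place the at most $N$ values of $\varphi$, in order, at the leaves of a $Q$-ary tree of height $j=\lceil2/\gamma\rceil$, where $Q=\lceil N^{\gamma/2}\rceil$. At each node, fix numbers that separate the values of consecutive children. For any $m$ leaves, some node has at least $m^{1/j}$ children that contain one of them. Choose one leaf from each of these children, use the separators of that node, and apply Lemma~\ref{lem:split}. A column has $j$ ancestors, so $|\Lambda(h)|\leq jQ\leq N^\gamma$.
\end{proof}

Both properties persist in later refinements. The columns keep their minimum degree up to a constant factor, so we always choose $N^\gamma$ to be a sufficiently small power of that degree. Separators are chosen generically. They are used in three ways.

\paragraph{Sharing.}
Suppose that each row selects $k=O(1)$ of its separators. A column sees at most $N^{k\gamma}$ different selections. Split the columns so that each sees only one, and pass to a connected component. Now all rows have the same selection.

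\paragraph{Frames.}
Take separators for $t$. Let each row select one in its first gap and one in its last gap, share them, and delete the two extreme edges. We obtain numbers $t^-<t^+$ such that all current columns lie in $(t^-,t^+)$, while each row has a chord that extends beyond both ends of this interval. This chord is the \emph{frame} of the row. Frames of columns are obtained in the same way from $s$.

\paragraph{Windows.}
Take separators for $t$, so that rows have degree $\Theta(D)$. Cut each $\Nb(p)$ into $\Theta(\sqrt D)$ runs of $\Theta(\sqrt D)$ consecutive columns, and choose a separator between consecutive runs. Delete the edges to the first and last runs. The \emph{window} of a remaining edge is the open interval between the two chosen separators around its run.

After a bounded number of splittings of the columns, rows still have degree $\Theta(D)$. Any half of the edges at a row then includes $\Omega(\sqrt D)$ edges with distinct windows, and also $\Omega(\sqrt D)$ edges with the same window. So Lemma~\ref{lem:split} gives us a choice. We may \emph{zoom out}, making the windows at each row pairwise disjoint. Or we may \emph{zoom in}, making them equal at each row and, by sharing, equal on all edges.

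\subsection{Separating the Slopes}

A refinement is \emph{separated} if each edge $ph$ has an interval $\Sigma(p,h)$ that contains $\sigma(p,q)$ for all $q\in\Nb(h)$ to the right of $p$, and the intervals at each row $p$ are pairwise disjoint and increase with $t_h$.

\begin{lemma}\label{lem:separated}
Up to the symmetries above, there is a separated refinement.
\end{lemma}
\begin{proof}
Take frames on both sides. Consider a path $(q,h,p,h')$. Frames do not end at $p$ or $h$, so Lemma~\ref{lem:cross} applies to either frame together with any chord on the other side. Hence the offsets $U$ of all chords of $h'$ over $s_q$, and the offsets $V$ of all chords of $q$ over $t_{h'}$, have one common nonzero sign. Call it the \emph{sign} of the path.

Next take windows. For each edge $ph$, form the convex hull of the slopes from $h$ to the columns in later runs of $p$, and do the same for earlier runs. Among any $m$ intervals, at least $\sqrt m$ are pairwise disjoint or at least $\sqrt m$ have a common point. Split the columns accordingly, once for each direction. If the intervals for one direction are disjoint, zoom out and make their order monotone in $s_p$. Up to symmetry, this is a separated refinement.

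Otherwise, zoom in. Each column $h$ now has a rightward ray with the following property: every $q\in\Nb(h)$ has $F$-neighbors beyond the common window that lie weakly above and weakly below this ray. The same holds for a leftward ray. We show that this is impossible.

\smallskip\noindent\emph{Step 1: Rows of constant degree.}
Fix $c>0$ such that columns have degree at least $N^{4c}$. Let $k_0$ be a number of points that suffices in Lemma~\ref{lem:ramsey} for chains of length 7. Put $Q=\lceil(2k_0)^{2/c}\rceil$ and $K=\lceil8Q^6/c\rceil$.

Take separators for $t$ with $\gamma=c/K$, and let $E$ be the number of edges. By Lemma~\ref{lem:ramsey}, at least half of each $\Nb(p)$ can be partitioned into convergent chains of length $K$. Make each chain a separate row $p$, with columns $h_1(p),\ldots,h_K(p)$ from left to right. By keeping a constant fraction of the rows and reflecting, we may assume that all chains are convex and right-convergent. We may further assume that, for all $i\neq j$, the truth of the statement
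\begin{equation}\label{eq:ray}
h_j(p)\text{ lies strictly below the ray of }h_i(p)\text{ on its side}
\end{equation}
does not depend on $p$.

Let each row select $K-1$ separators, one in each gap, and split the columns by selection. There are now $\Omega(E)$ rows and $O(EN^{-3c})$ columns. Repeatedly delete a column of degree below $N^{2c}$ together with all its rows. This removes $o(E)$ rows. In a connected component of what remains, all columns have degree at least $N^{2c}$, and $h_i(p)$ is to the left of $h_j(q)$ whenever $i<j$. In particular, a column has the same index in all its rows.

\smallskip\noindent\emph{Step 2: Signs are positive.}
We claim that every path $(q,h,p,h_j(p))$ with $1<j<K$ is positive. Let $h=h_i(p)$. We treat $i<j$; the other case is its mirror image. If \eqref{eq:ray} holds, then the chord of $q$ from $h$ to a distant neighbor weakly above the ray shows that the sign is positive. Otherwise, a distant neighbor weakly below the ray shows that the sign is negative. The chord of $q$ from $h$ to $h_{j+1}(q)$ then passes below $h_j(p)$. By convexity,
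\[
\tau(h,h_{j+1}(q))<\tau(h,h_j(p))<\tau(h,h_{j+1}(p)).
\]
But \eqref{eq:ray} also fails for $q$, and exchanging $p$ and $q$ gives the opposite inequality. This proves the claim.

\smallskip\noindent\emph{Step 3: Three interleaved neighborhoods.}
We use a count over scales, of a kind familiar from ordered Tur\'an problems (cf.~\cite{KTTW}). Place the values $s_p$, in order, at the leaves of a $Q$-ary tree of height $L=\lceil\log_QN\rceil$. An ancestor of $p$ is \emph{rich} for the edge $ph$ if there are $q_1,\ldots,q_6\in\Nb(h)$ such that $p,q_1,\ldots,q_6$ lie in seven distinct children, in increasing or decreasing order, and
\begin{equation}\label{eq:rich}
|\sigma(p,q_6)-\sigma(p,q_4)|\leq|\sigma(p,q_4)-\sigma(p,q_2)|.
\end{equation}
Fix $h$ and a node. By Lemma~\ref{lem:ramsey}, the rows $p\in\Nb(h)$ for which this node is an ancestor but is not rich occupy fewer than $k_0$ children. Specify a row by its set of rich levels and by its path from the root. This shows that at most $(2k_0)^LQ^{cL}=O(N^{3c/2})$ edges at $h$ have at most $cL$ rich ancestors. These are an $o(1)$ fraction of the edges at $h$.

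Hence some row $p$ has more than $cL$ rich ancestors for each of its $K$ edges. One ancestor is then rich for at least $cK$ of these edges, and at least eight of them use the same six children. Among their indices, choose $1<i<j<k\leq K-2$ with $k\geq j+3$. Put $h=h_i(p)$, $h'=h_j(p)$ and $h''=h_k(p)$, and denote their witnesses by $q_a$, $q'_a$ and $q''_a$. After reflecting $s$ if necessary, all witnesses lie to the right of $p$, in increasing order of $a$.

\smallskip\noindent\emph{Step 4: Two estimates for one inner product.}
Write $\sigma(\cdot)=\sigma(p,\cdot)$ and $\tau(\cdot)=\tau(h,\cdot)$. By Step~2, each witness lies below the chord from $p$ to a later witness of another column. Hence
\[
\sigma(q'_1)<\sigma(q_2)<\sigma(q''_3)<\sigma(q_4)<\sigma(q''_5)<\sigma(q_6).
\]
With $r=q'_1$, $q=q_4$ and $x=q''_5$, inequality \eqref{eq:rich} gives
\begin{equation}\label{eq:sig}
0<\sigma(x)-\sigma(q)<\sigma(q)-\sigma(r).
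\end{equation}
Put $g=h_{j+1}(r)$ and $y=h_{k+1}(q)$. By Step~2, $g$ is below the chord from $h'$ to $h_{j+2}(p)$, so convexity gives $\tau(g)<\tau(h_{j+2}(p))$. Step~2 also gives $\tau(h'')<\tau(y)<\tau(h_{k+2}(p))$. The columns of $p$ with indices $i,j+2,k,k+2$ are right-convergent, and therefore
\begin{equation}\label{eq:tau}
0<\tau(y)-\tau(h'')<\tau(h'')-\tau(g).
\end{equation}

Let $T=\ip q{h''}/((s_q-s_p)(t_{h''}-t_h))$. Apply Lemma~\ref{lem:cross} to the path $(q,h,p,h'')$, with the chord from $p$ to $x$ and the chord from $h_{k-1}(q)$ to $y$. The latter lies below the chord from $h$ to $y$, so
\begin{equation}\label{eq:Tup}
T<(\sigma(x)-\sigma(q))\,(\tau(y)-\tau(h'')).
\end{equation}
On the other hand, four coordinates cancel as in Lemma~\ref{lem:cross}, giving
\[
\Big\langle\frac{q-p}{s_q-s_p}-\frac{r-p}{s_r-s_p},\ \frac{h''-h}{t_{h''}-t_h}-\frac{g-h}{t_g-t_h}\Big\rangle=(\sigma(q)-\sigma(r))\,(\tau(h'')-\tau(g)).
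\]
The coefficients of $p,q,h,h''$ are positive, and those of $r,g$ are negative. In the expansion, the pair $qh''$ contributes $T$. The pairs $qh$, $ph''$, $ph$ and $rg$ are edges and have positive coefficients. The pairs $qg$, $pg$, $rh$ and $rh''$ are ends of paths with 3 or 5 edges and have negative coefficients. So these eight terms are all negative, and
\[
T>(\sigma(q)-\sigma(r))\,(\tau(h'')-\tau(g)).
\]
This contradicts \eqref{eq:sig}, \eqref{eq:tau} and \eqref{eq:Tup}.
\end{proof}

\subsection{Excluding Separated Slopes}

\begin{lemma}\label{lem:notseparated}
There is no separated refinement.
\end{lemma}
\begin{proof}
Suppose that there is one, and take new frames in it on both sides. Let $x(h)$ be the right end of the frame of $h$, so that $\sigma(p,x(h))\in\Sigma(p,h)$. For $t\in[t^-,t^+]$, let $Y_q(t)$ be the point of the frame of $q$ with abscissa $t$. Let $L_q(t)$ be its $v$-coordinate, and let $\tau_q$ be the slope of the line $L_q$. Rows with a common neighbor have distinct slopes, by the girth condition and general position.

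Let $(q,h,p,h')$ be a path with $s_p<s_q$. For the chord from $p$ to $x(h')$, the offset $U$ has the sign of $t_{h'}-t_h$, because the refinement is separated. By Lemma~\ref{lem:cross},
\begin{equation}\label{eq:squeeze}
L_q(t_{h'})-v_{h'}\ \text{ has the sign of }\ t_{h'}-t_h.
\end{equation}
Below, the neighbors of a column are always ordered by $s$.

\smallskip\noindent\emph{Step 1: The lines of $\Nb(h)$ cross near $h$.}
Take windows. Split the columns so that all edges at a column $h$ have the same window $J_h$, and so that the values of $L_q$ at each end of $J_h$ are monotone along $\Nb(h)$. The two directions of monotonicity do not depend on $h$.

Suppose that these two directions agree. Zoom in to a common window $J$, and take separators for the values of $L_q$ at the two ends of $J$. Let each column select separators between its last two rows. Share them, and delete these two edges. The shared values define a line $Z$ that lies, over $J$, between the lines of the two deleted rows of every column. Take three columns $h_1,h',h_2$ of a row, from left to right. By \eqref{eq:squeeze}, the deleted rows of $h_1$ give $Z(t_{h'})>v_{h'}$, and those of $h_2$ give $Z(t_{h'})<v_{h'}$. This is a contradiction.

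So the directions are opposite. Zoom out. Now the intervals $J_h\subset(t^-,t^+)$ are pairwise disjoint along each row, the lines of any two neighbors of $h$ cross over $J_h$, and $\tau_q$ is monotone along $\Nb(h)$.

\smallskip\noindent\emph{Step 2: Rows become short compared with their frames.}
Put $A_q=L_q(t^-)$, $B_q=L_q(t^+)$ and $\theta(t)=(t-t^-)/(t^+-t)$. Both $A$ and $B$ are monotone along $\Nb(h)$, and for distinct $p,q\in\Nb(h)$,
\[
|A_q-A_p|\,/\,|B_q-B_p|\in\theta(J_h).
\]
Take separators for $A$ and $B$. In each column, choose consecutive rows $q_1,q_2$ that minimize $\ell=|A_{q_1}-A_{q_2}|$, and select separators $\alpha$ and $\beta$ between their values of $A$ and $B$. Share them. At each column, delete the $O(1)$ edges to rows with $|A_p-\alpha|<9\ell$.

For a remaining edge $ph$, both numbers $|A_{q_i}-A_p|/|\alpha-A_p|$ lie in $[\frac89,\frac{10}9]$, while $|\beta-B_p|$ lies between the two numbers $|B_{q_i}-B_p|$. Consequently, $J_h$ meets the interval
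\[
I_p=\theta^{-1}\big([\tfrac89\mu_p,\tfrac{10}9\mu_p]\big),\qquad\text{where }\mu_p=|\alpha-A_p|\,/\,|\beta-B_p|.
\]
Delete the first and last edge at each row. Since the windows are disjoint, we now have $J_h\subseteq I_p$ for all $h\in\Nb(p)$. On $I_p$, the function $\theta$ varies by a factor of $5/4$. Hence $I_p$ is at distance at least $4|I_p|$ from both $t^-$ and $t^+$.

\smallskip\noindent\emph{Step 3: Slopes to the right of a row are comparable.}
Take separators for $\tau_q$. At each column, keep every other row, omitting the last two. For a kept edge $ph$, remember the deleted successor $n(p,h)$ of $p$, and a separator between the slopes of this successor and of the row after it. Split the rows so that this separator is the same for all edges at $p$. If $d_p$ is its distance from $\tau_p$, then
\begin{equation}\label{eq:dp}
|\tau_{n(p,h)}-\tau_p|<d_p<|\tau_q-\tau_p|\qquad(h\in\Nb(p),\ q\in\Nb(h),\ s_q>s_p).
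\end{equation}

Fix $p$ and put $w=|I_p|$. Let $h_0,h_1$ be its first two columns and $h_2,h_3$ its last two. Let $h$ be any other column of $p$, and let $q\in\Nb(h)$ be to the right of $p$. For $i=1,2$, apply Lemma~\ref{lem:cross} to the path $(q,h,p,h_i)$, with the chord from $p$ to $x(h_i)$ and the frame of $q$. Denote the point on the first chord by $X_i$, and the offsets by $U_i$ and $V_i$.

By \eqref{eq:squeeze}, the column $h_i$ lies below $L_{n(p,h_0)}$ and above $L_{n(p,h_3)}$. These two lines and $L_q$ all cross $L_p$ over $I_p$. By \eqref{eq:dp}, all three stay within $w|\tau_q-\tau_p|$ of $L_p$ on $I_p$. Hence $|V_i|\leq2w|\tau_q-\tau_p|$.

The affine function $f_i(t)=\ip{X_i}{Y_q(t)}$ is positive on $[t^-,t^+]$, and $f_i(t_{h_i})<U_iV_i$. By Step~2, its derivative satisfies
\begin{equation}\label{eq:der}
|f_i'|\leq\frac{U_iV_i}{4w}\leq\tfrac12|U_i|\,|\tau_q-\tau_p|.
\end{equation}
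We can write $X_2-X_1=(s_q-s_p)(0,0,\Delta,-\Delta\tau^*,*)$, where $\Delta=\sigma(p,x(h_2))-\sigma(p,x(h_1))>0$ and $\tau^*$ depend only on $p$. The derivative of $Y_q$ is $(*,*,\tau_q,1,0)$, so
\[
f_2'-f_1'=(s_q-s_p)\Delta(\tau_q-\tau^*).
\]
Moreover, $U_1<0<U_2$, so $|U_1|+|U_2|=(s_q-s_p)\Delta$. Now \eqref{eq:der} yields $|\tau_q-\tau^*|\leq\frac12|\tau_q-\tau_p|$. Delete the four extreme edges at each row. We have shown:
\begin{itemize}
\item[($*$)] For fixed $p$, the numbers $\tau_q-\tau_p$, over all $h\in\Nb(p)$ and all $q\in\Nb(h)$ to the right of $p$, have the same sign and are within a factor of 3 of each other.
\end{itemize}

\noindent\emph{Step 4: Counting ranks.}
Fix $c>0$ such that columns have degree at least $N^{3c}$, and take separators for $t$ with $\gamma=c$. For a number $z$, let $r_z(q)$ be the rank of $L_q(z)$ among the distinct values of this function on the rows. If $z\notin J_h$, then $r_z$ is strictly monotone along $\Nb(h)$. Suppose that $p$ is not last in $\Nb(h)$, let $p'$ be its successor and $p''$ the last row, and put
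\[
\mathrm{near}_z(p,h)=|r_z(p')-r_z(p)|,\qquad\mathrm{far}_z(p,h)=|r_z(p'')-r_z(p)|.
\]
Call the edge $ph$ \emph{good} if $p$ is not last and $\mathrm{far}_z(p,h)\geq N^c\,\mathrm{near}_z(p,h)$ for all $z\in\Lambda(h)\setminus J_h$. For fixed $h$ and $z$, each violation shrinks the remaining rank distance by a factor of $1-N^{-c}$, so there are $O(N^c\log N)$ violations. Thus only $O(N^{2c}\log N)$ edges at each column are not good, and some row $p$ has a large number of good edges.

Consider the disjoint intervals $J_h$ of these edges, in order. Remove the two extreme intervals, cut the rest into 19 runs of nearly equal cardinality, and choose the run of smallest span $\ell$. One of the two extreme intervals is at distance at least $9\ell$ from this run. Record that interval, and repeat inside the chosen run. After $2k$ rounds, where $k>1+1/c$ is a constant, choose $z\in\Gamma(p)$ between two columns of the final run. Keep $k$ recorded intervals that lie on the same side of $z$.

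Suppose that $J_h$ was recorded before $J_{h'}$. Then every point of $J_h$ is at least nine times as far from $z$ as every point of $J_{h'}$. For $q\in\Nb(h)$ to the right of $p$, we have
\[
L_q(z)-L_p(z)=(\tau_q-\tau_p)(z-t)\quad\text{for some }t\in J_h,
\]
and similarly for $h'$. By~($*$), all these differences have the same sign, and those for $h$ exceed those for $h'$ in absolute value. Therefore
\[
\mathrm{near}_z(p,h)>\mathrm{far}_z(p,h')\geq N^c\,\mathrm{near}_z(p,h').
\]
Iterating gives a rank difference of at least $N^{c(k-1)}>N$. But there are at most $N$ rows.
\end{proof}

Lemmas~\ref{lem:separated} and~\ref{lem:notseparated} contradict each other. This proves Proposition~\ref{prop:core}, and completes the proofs of Theorems~\ref{thm:main}, \ref{thm:light} and~\ref{thm:dec}.

\section{Lower Bounds}\label{sec:lower}

Both constructions use the following observation. Suppose that all red-blue distances are close to 1, and that certain \emph{short} pairs form a graph without 4-cycles. Then every other path between the ends of a short pair either has at least five edges, or has three edges of which one is not short. If the pairs that are not short are longer by a sufficient margin, a spanner must contain every short pair.

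\subsection{Lower Bound in Four Dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
The upper bound is Proposition~\ref{prop:upper}. For the lower bound we use the grid of Elekes~\cite{Elekes}. Let $s,t$ range over the multiples of $1/k$ in $(0,1]$. Let $y$ and $z$ range over the multiples of $1/k^2$ in $(0,2]$ and $(0,1]$, respectively. The equation $y=st+z$ defines $k^4$ incidences between points $(s,y)$ and lines $(t,z)$, with no 4-cycle. For small $\lambda>0$, define $3k^3$ red and blue points by
\begin{align*}
r(s,y)&=\Big(\frac{\lambda^2s^2}2+\frac{\lambda^4s^4}8,\ \lambda s,\ \frac{\lambda^3sy}2,\ \frac{\lambda^2y}{\sqrt2}\Big),\\
b(t,z)&=\Big(1-\frac{\lambda^2t^2}2-\frac{\lambda^4t^4}8,\ -\frac{\lambda^3tz}2,\ \lambda t,\ \frac{\lambda^2z}{\sqrt2}\Big).
\end{align*}
Up to $O(\lambda^6)$, the four squared coordinate differences are
\[
1-\lambda^2(s^2+t^2)+\tfrac12\lambda^4s^2t^2,\qquad\lambda^2s^2+\lambda^4stz,\qquad\lambda^2t^2-\lambda^4sty,\qquad\tfrac12\lambda^4(y-z)^2.
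\]
Adding them gives
\[
|r(s,y)\,b(t,z)|^2=1+\tfrac12\lambda^4(y-z-st)^2+O(\lambda^6),
\]
with an absolute hidden constant. Take $\lambda=c/k^2$ for a small constant $c$. Incident pairs have length $1+O(\lambda^6)$, and all other pairs have length at least $1+\lambda^6/(5c^2)$. For $0\leq\eps\leq\lambda^6$, every $(3+\eps)$-spanner therefore contains all $k^4$ incident pairs.

For $\eps=0$, take $k=\Theta(n^{1/3})$. For $\eps>0$, take $k=\lfloor c^{1/2}\eps^{-1/12}\rfloor$ and $\lfloor n/(3k^3)\rfloor$ copies of the construction, placed far apart. In both cases, add distant points to reach exactly $n$.
\end{proof}

\subsection{Lower Bound in Higher Dimensions}

We write a product modulo a prime as the inner product of a vector of digits and a vector of residues. This device is standard in lattice cryptography (see, e.g.,~\cite{BGV}).

\begin{proof}[Proof of Theorem~\ref{thm:high}]
(a) Let $m=D-1$, let $q$ be a prime, and put $M=\lceil q^{1/m}\rceil$. For $x,a\in\{0,\ldots,q-1\}$, let $\mathbf x=(x_0,\ldots,x_{m-1})$ be the digits of $x$ in base $M$, and let $\mathbf a$ have the entries $a_i=aM^i\bmod q$. Then
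\[
\ip{\mathbf a}{\mathbf x}\equiv ax\pmod q\qquad\text{and}\qquad0\leq\ip{\mathbf a}{\mathbf x}<mMq.
\]
Take the points $(\mathbf x,y)\in\R^D$ for all integers $0\leq y<2mMq$, and the hyperplanes $y=\ip{\mathbf a}{\mathbf x}+z$ for all integers $0\leq z<mMq$. There are $3mMq^2=\Theta(M^{2m+1})$ objects, and every hyperplane contains $q=\Theta(M^m)$ points. Since $1+m/(2m+1)=e(D)$, this is the required number of incidences. Bertrand's postulate and padding give every large $n$.

Suppose that two points lie on two hyperplanes. Then $\ip{\mathbf a-\mathbf a'}{\mathbf x-\mathbf x'}=0$, so $(a-a')(x-x')\equiv0\pmod q$. If $x=x'$, then $y=y'$ and the points coincide. If $a=a'$, then $z=z'$ and the hyperplanes coincide. Hence there is no 4-cycle.

(b) Expanding the square gives
\[
(y-z-\ip{\mathbf a}{\mathbf x})^2=y^2+z^2-2\ip\phi\psi,
\]
where $\phi$ lists the monomials $y$, $x_i$, $yx_i$ and $x_ix_j$ for $i\leq j$, and $\psi$ depends only on the hyperplane. These vectors have $1+2m+m(m+1)/2=D(D+3)/2-1$ coordinates. Represent the points and the hyperplanes by
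\[
r=\big(\lambda\phi,\ -\tfrac12\lambda^2(y^2-|\phi|^2)\big)\qquad\text{and}\qquad b=\big(\lambda\psi,\ 1+\tfrac12\lambda^2(z^2-|\psi|^2)\big).
\]
As $\lambda\to0$ with the configuration fixed, $|rb|=1+\frac12\lambda^2(y-z-\ip{\mathbf a}{\mathbf x})^2+O(\lambda^4)$. The squared integer is 0 for incident pairs and at least 1 otherwise. For small $\lambda$, every 3-spanner therefore contains all incident pairs.
\end{proof}

\section{Conclusions}

The worst-case size of a bichromatic 3-spanner has exponent 1 for $d\leq3$ and exponent $4/3$ for $d=4$, and the exponent tends to $3/2$ as $d$ grows. Several quantitative questions are not answered here.

First, the proof of Proposition~\ref{prop:core} uses Ramsey's theorem, so its constants deteriorate quickly as $\delta\to0$. Can the factors $n^\delta$ and $\eps^{-\delta}$ in $\R^3$ be replaced by polylogarithms? Second, for large $d$, our bounds place the exponent between $3/2-O(1/\sqrt d)$ and $3/2-\Omega(1/d)$, and we have not determined it for any $d\geq5$. Third, in dimensions $d\geq4$ the dependence on $1/\eps$ is polynomial, but our bounds do not determine its degree.

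\begin{thebibliography}{99}

\bibitem{ADD} I.~Alth\"ofer, G.~Das, D.~Dobkin, D.~Joseph, and J.~Soares. On sparse spanners of weighted graphs. \emph{Discrete Comput. Geom.}, 9:81--100, 1993.

\bibitem{BS} S.~Baswana and S.~Sen. A simple and linear time randomized algorithm for computing sparse spanners in weighted graphs. \emph{Random Structures Algorithms}, 30:532--563, 2007.

\bibitem{Bhore} S.~Bhore, T.~M. Chan, Z.~Huang, S.~Smorodinsky, and C.~D. T\'oth. Sparse bounded hop-spanners for geometric intersection graphs. In \emph{Proc. SoCG}, 2025. arXiv:2504.05861.

\bibitem{Bose} P.~Bose, P.~Carmi, M.~Couture, A.~Maheshwari, P.~Morin, and M.~Smid. Spanners of complete $k$-partite geometric graphs. \emph{SIAM J. Comput.}, 38:1803--1820, 2009.

\bibitem{BGV} Z.~Brakerski, C.~Gentry, and V.~Vaikuntanathan. (Leveled) fully homomorphic encryption without bootstrapping. In \emph{Proc. ITCS}, 2012.

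\bibitem{BK} P.~Brass and C.~Knauer. On counting point-hyperplane incidences. \emph{Comput. Geom.}, 25:13--20, 2003.

\bibitem{CHP} T.~M. Chan and S.~Har-Peled. On the number of incidences when avoiding an induced biclique in geometric settings. In \emph{Proc. SODA}, 2023. arXiv:2112.14829.

\bibitem{ChanHuang} T.~M. Chan and Z.~Huang. Constant-hop spanners for more geometric intersection graphs, with even smaller size. In \emph{Proc. SoCG}, 2023. arXiv:2303.16303.

\bibitem{Elekes} G.~Elekes. Sums versus products in number theory, algebra and Erd\H{o}s geometry. In \emph{Paul Erd\H{o}s and His Mathematics II}, Bolyai Soc. Math. Stud. 11, 2002.

\bibitem{Erickson} J.~Erickson. On the relative complexities of some geometric problems. In \emph{Proc. CCCG}, 1995.

\bibitem{FS} A.~Filtser and S.~Solomon. The greedy spanner is existentially optimal. \emph{SIAM J. Comput.}, 49:429--447, 2020.

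\bibitem{FT} T.~Fung and C.~D. T\'oth. Bichromatic geometric spanners. arXiv:2607.10062, 2026. Preliminary version in \emph{Proc. APPROX}, 2026.

\bibitem{Gottlieb} L.-A. Gottlieb. A light metric spanner. In \emph{Proc. FOCS}, 2015.

\bibitem{HW} D.~Haussler and E.~Welzl. $\eps$-nets and simplex range queries. \emph{Discrete Comput. Geom.}, 2:127--151, 1987.

\bibitem{KTTW} D.~Kor\'andi, G.~Tardos, I.~Tomon, and C.~Weidert. On the Tur\'an number of ordered forests. \emph{J. Combin. Theory Ser. A}, 165:32--43, 2019.

\bibitem{LS} L.~Lov\'asz and M.~Simonovits. The mixing rate of Markov chains, an isoperimetric inequality, and computing the volume. In \emph{Proc. FOCS}, 1990.

\bibitem{MatPart} J.~Matou\v{s}ek. Efficient partition trees. \emph{Discrete Comput. Geom.}, 8:315--334, 1992.

\bibitem{MatShallow} J.~Matou\v{s}ek. Reporting points in halfspaces. \emph{Comput. Geom.}, 2:169--186, 1992.

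\bibitem{Sheffer} A.~Sheffer. Lower bounds for incidences with hypersurfaces. \emph{Discrete Analysis}, 2016.

\end{thebibliography}

\end{document}
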